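\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Universal Aging in Non-linear Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the two-time asymptotics of a tagged particle for the equation $\partial_t\phi^\mu=D\Delta\phi^\nu$ in $d$ dimensions, for every bounded, compactly supported initial condition and every $m=\nu/\mu\neq1$ larger than $\max(0,1-2/d)$. The largest normalized correlation between times $s$ and $t$ is $[1+o(1)](s/t)^\lambda$ as $s\to\infty$, uniformly in $t\ge s$. The exponent $\lambda$ is given in closed form, and for small $m$ it differs from the anomalous diffusion exponent. Correlation and response functions take universal forms, but the fluctuation-dissipation ratio depends on the observable: in one dimension it is $1/2$ for the position and $(3m-1)/(5m-1)$ for its square. Finally, we show that the conjectured equivalence between aging and non-conservation of mass fails in both directions.
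\end{abstract}

\maketitle

The spreading of a cloud of diffusing particles is usually summarized by the growth of its width, $|x|\sim t^\beta$, the diffusion being anomalous when $\beta\neq1/2$ \cite{BG}. This exponent carries one-time information only. It does not tell how long a particle remembers where it has been, or how it reacts to a force applied in the past. These are questions about two times $s<t$, and a system ages when the answers never become functions of $t-s$ alone. For the ordinary random walk the answers are known. The Fluctuation-Dissipation Theorem (FDT) is violated by a factor $1/2$ \cite{CKP}, and the largest correlation coefficient between functions of the two positions is $(s/t)^{1/2}$ \cite{DKS}.

Stariolo \cite{Stariolo} studied aging for the non-linear equation
\begin{equation}
\partial_t\phi^\mu=D\,\Delta\phi^\nu . \label{model}
\end{equation}
By composing two point-source solutions \cite{TB} in $d=1$, he obtained a position autocorrelation proportional to $(t-s)^{\frac{\mu-1}{\mu+\nu}}s^{\frac{3\mu-1}{\mu+\nu}}$. He conjectured that aging occurs exactly when the mass $\int\phi$ is not conserved. Such a composition does not in general give the two-time law of a particle, which keeps feeling the density of the whole cloud after time $s$. The consistent stochastic process goes back to McKean \cite{McKean} and was developed in Refs.~\cite{BCRV,Borland,BR,RR}. Frank \cite{Frank} computed autocorrelation functions in this framework, and Bassler {\it et al.} \cite{BGM} described the point-source case as a self-similar Markov martingale.

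For general initial conditions the sharp results concern one-time quantities: the rate at which the density becomes self-similar \cite{CT,Otto,DKM} and the spectrum that governs it \cite{DM,BDGV,Seis}. For a related multi-species system, each component is known to become self-similar as well \cite{KL}. To our knowledge, sharp two-time asymptotics have not been obtained beyond the position itself and the exactly solvable profiles. We obtain them here, including the regime of infinite variance. Our errors are small relative to the decaying correlation for all $t/s$, as is needed to let $t\to\infty$ before $s\to\infty$.

Put $\rho=\phi^\mu$, $m=\nu/\mu$ and $D=1$, so that $\partial_t\rho=\Delta\rho^m$ in ${\mathbb R}^d$. We assume $m>\max(0,1-2/d)$ and $m\ne1$, which in $d=1$ allows every non-linear case with $\nu/\mu>0$. The initial condition $\rho_0$ is any bounded, compactly supported probability density. A tagged particle has density $\rho$ and obeys the It\^o equation
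\begin{equation}
dx=\sqrt{2\rho^{m-1}(x,t)}\;dW . \label{sde}
\end{equation}
For $m>1$ this process exists, is unique in law and is Markovian \cite{BR,RR}. For $m<1$ we need it only at large times. There its coefficient is smooth, and grows linearly by Eq.~(\ref{input}) below, so the same facts are classical. Other processes share these one-time densities \cite{ABR}; we take the drift-free one because no force is applied.

We use the exponents and scaling variables
\[
\beta=\frac1{2+d(m-1)},\quad \gamma=\frac{m-1}{m},\quad \tau=\ln t,\quad \sigma=\ln s,\quad u=\tau-\sigma,\quad y=\frac{x}{t^\beta}.
\]
Let $w(y,\tau)$ be the density of $y(\tau)$ and let $a=w^{m-1}$. The generator of $y(\tau)$ is $a\Delta-\beta y\cdot\nabla$. The point-source (Barenblatt) solution is the stationary profile
\[
F=(a_\infty)_+^{1/(m-1)},\qquad a_\infty=c-\tfrac12\beta\gamma|y|^2,
\]
with $c>0$ fixed by normalization. For $m>1$ its support is a ball $|y|\le r_0$. Below, $K$ denotes time-independent constants that may change from line to line, and all times are large.

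The one-time information we need is the following. For a suitable origin there is $\epsilon>0$ such that, with $\delta=Ke^{-\epsilon\tau}$,
\begin{equation}
|a/a_\infty-1|\le\delta\quad(m<1),\qquad (a_\infty-\delta)_+\le a\le(a_\infty+\delta)_+\quad(m>1). \label{input}
\end{equation}
For $m<1$ this is Theorem 1.1 of Ref.~\cite{DKM}, and any $\epsilon<1$ is allowed. For $m>1$ and $d=1$ one can take $\epsilon=1$. Indeed, the support eventually becomes an interval $(y_-,y_+)$, on which $a''=-\beta\gamma+O(1/t)$ \cite{AV,BV,AB}. Hence $a=\frac12\beta\gamma[1+O(1/t)](y-y_-)(y_+-y)$. The mass and the center of mass, placed at the origin, then give $y_\pm=\pm r_0+O(1/t)$.

For $m>1$ and general $d$, the norm $\|w-F\|_{L^1}$ decays as a power of $t$ \cite{CT,Otto}. Moreover $w$ is uniformly bounded, uniformly H\"older continuous and supported in a fixed ball \cite{Vazquez}. Interpolation gives $|a-(a_\infty)_+|\le Kt^{-2\epsilon'}$ for some $\epsilon'>0$. It remains to bound the radius $r(t)$ of the smallest centered ball containing the support of $\rho$. Let $r_*=\max\{r(t),r_0(2t)^\beta\}$. During $[t,2t]$ the pressure $\rho^{m-1}/\gamma$ is at most $b^2t^{2\beta-1}$ on $|x|\ge r_*$, with $b=Kt^{-\epsilon'}$. For each unit vector ${\bf e}$, the planar front with pressure
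\[
V\,\big[V(t'-t)+r_*+bt^\beta-x\cdot{\bf e}\big]_+,\qquad V=bt^{\beta-1},\quad t\le t'\le2t,
\]
is an exact solution. By comparison it dominates in the half-space $x\cdot{\bf e}\ge r_*$, so $r(2t)\le r_*+2bt^\beta$. The excess $\xi(t)=(r(t)/t^\beta-r_0)_+$ therefore obeys $\xi(2t)\le2^{-\beta}\xi(t)+Kt^{-\epsilon'}$ and decays as a power. This proves Eq.~(\ref{input}). For $m>1$ that equation implies $|a-a_\infty|\le\delta$ on the support of $w$, and $\|w-F\|_{L^1}+\|w^m-F^m\|_{L^\infty}\le K\delta$.

Since $\nabla F^m=-\beta yF$, the limiting generator
\[
L=a_\infty\Delta-\beta y\cdot\nabla=F^{-1}\nabla\cdot(F^m\nabla)
\]
is symmetric for the product $\langle f,h\rangle=\int fhF$, whose norm we write $\|\cdot\|$. Let $H_l$ be a homogeneous harmonic polynomial of degree $l$. Then $L(|y|^{2j}H_l)$ equals $-\lambda_{lj}|y|^{2j}H_l$ plus a multiple of $|y|^{2j-2}H_l$, where
\begin{equation}
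\lambda_{lj}=\beta\,[\,l+2j+\gamma j(2j+2l+d-2)\,]. \label{eigen}
\end{equation}
The exponents for the relaxation of the density \cite{DM,Seis} have the same form, with $m-1$ in place of $\gamma$.

For $m>1$ polynomials are dense in $L^2(F)$. There is thus an orthonormal basis of eigenpolynomials $P_0=1,P_1,\dots$, and the smallest non-zero eigenvalue of $-L$ is $\lambda_{10}=\beta$. For $m<1$ the metric $|dy|^2/a_\infty$ is complete, so $L$ is essentially self-adjoint on $C_c^\infty$. After a dilation, $-L$ is $\beta|\gamma|/2$ times the operator $-(1+|y|^2)\Delta-2\alpha y\cdot\nabla$ with $\alpha=1/\gamma$, whose gap is given in Theorem 2 of Ref.~\cite{BDGV}. Altogether the gap of $-L$ is
\begin{equation}
\lambda=\begin{cases}\beta, & m\ge m_1,\\ \beta(2+\gamma d), & m_2<m<m_1,\\ 1/[8\beta m(1-m)], & m\le m_2.\end{cases} \label{gap}
\end{equation}
Here $m_1=d/(d+1)$ and $m_2=(d+2)/(d+4)$ for $d\ge2$, while $m_1=m_2=1/3$ for $d=1$. Let ${\cal D}$ be the space of polynomials if $m>1$, and the domain of $L$ if $m<1$. For non-constant $f\in{\cal D}$, let $\lambda_f\ge\lambda$ be the bottom of the spectral support of $f-\langle f,1\rangle$ for $-L$.

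We now turn to two-time correlations. The largest normalized one is
\[
C_{\max}(t,s)=\sup_{A,B}\frac{{\rm Cov}[A(x(t)),B(x(s))]}{\sqrt{{\rm Var}\,A(x(t))\;{\rm Var}\,B(x(s))}},
\]
where $A$ and $B$ are arbitrary square-integrable observables. Our main result is that, for every $m$, $d$ and $\rho_0$ as above,
\begin{equation}
\boxed{\,C_{\max}(t,s)=[1+o(1)]\left(\frac st\right)^{\lambda}\quad\text{as }s\to\infty,\text{ uniformly in }t\ge s.\,} \label{main}
\end{equation}
Both the exponent and the amplitude are independent of $\rho_0$. For $m>m_1$ the slowest observable is the position. For $m_2<m<m_1$ it is the squared distance from the center. For $m<m_2$ the exponent is the edge of a continuous spectrum produced by the tails of $F$.

To prove Eq.~(\ref{main}), take a square-integrable function $g$ of zero mean under $w(\sigma)$, and set
\[
g_\tau(y)=E[g(y(\sigma))\,|\,y(\tau)=y],\qquad p_\tau=g_\tau w,\qquad N(\tau)^2=\int g_\tau^2\,w .
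\]
Then $E[f(y(\tau))g(y(\sigma))]=\int p_\tau f$, and $C_{\max}=\sup_gN(\tau)/N(\sigma)$. By the Markov property and Jensen's inequality, $N$ is non-increasing. The signed density $p$ has zero integral and solves the linear equation
\begin{equation}
\partial_\tau p=\Delta(ap)+\beta\nabla\cdot(yp). \label{linear}
\end{equation}
For $f\in{\cal D}$ we have
\[
\frac{d}{d\tau}\int p_\tau f=\int p_\tau\,[Lf+(a-a_\infty)\Delta f].
\]
For $m>1$ this is It\^o's formula. For $m<1$ it extends from $C_c^\infty$ by the bound $\|a_\infty\Delta f\|\le K\|(1-L)f\|$. That bound follows from $a_\infty\Delta f=Lf+\beta y\cdot\nabla f$, $|y|^2\le Ka_\infty$ and $\int F^m|\nabla f|^2=-\langle f,Lf\rangle$. Differentiating $\int p_re^{(\tau-r)L}f$ in $r$ and using Eq.~(\ref{input}), we obtain
\begin{equation}
\Big|\int p_\tau f-\int p_\sigma\,e^{uL}f\Big|\le K\|(1-L)f\|\int_\sigma^\tau e^{-\epsilon r-\lambda_f(\tau-r)}N(r)\,dr . \label{duhamel}
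\end{equation}
For $m>1$ we used that $f$ is a finite sum of eigenpolynomials, and $K$ depends on its degree.

Consider first the upper bound for $m<1$. Here $g_\tau$ is smooth for $\tau>\sigma$, and Eq.~(\ref{linear}) gives
\[
\partial_\tau(g_\tau^2w)=\Delta(ag_\tau^2w)+\beta\nabla\cdot(yg_\tau^2w)-2w^m|\nabla g_\tau|^2 .
\]
Integrate against a smooth cutoff $\chi(y/\ell)$. The function $(a\Delta-\beta y\cdot\nabla)\chi(y/\ell)$ is bounded uniformly in $\ell$ and vanishes for $|y|<\ell$. Letting $\ell\to\infty$ yields
\begin{equation}
\frac{dN^2}{d\tau}=-2\int w^m|\nabla g_\tau|^2 . \label{energy}
\end{equation}
Since $w/F=1+O(\delta)$, the perturbation argument of Holley and Stroock \cite{HS} applies:
\[
N^2\le\int(g_\tau-\langle g_\tau,1\rangle)^2w\le\frac{1+K\delta}{\lambda}\int F^m|\nabla g_\tau|^2\le\frac{1+K\delta}{\lambda}\int w^m|\nabla g_\tau|^2 .
\]
Thus $dN^2/d\tau\le-2\lambda(1-K\delta)N^2$. As $\delta$ is integrable in $\tau$, it follows that $N(\tau)\le[1+O(s^{-\epsilon})]e^{-\lambda u}N(\sigma)$.

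For $m>1$ this comparison is unavailable, because $w$ and $F$ have different supports. We replace it by an inequality of quasi-compactness type \cite{ITM}. For any $\theta,\eta>0$ there is $J$ such that, for all large $\tau$, all $\sigma\le\tau-\theta$ and all $g$,
\begin{equation}
N(\tau)^2\le\sum_{i=1}^J\Big(\int p_\tau P_i\Big)^2+\eta^2N(\tau-\theta)^2 . \label{compact}
\end{equation}

To see this, we first show that little memory is stored near the front. Let $z=|y|^2/r_0^2$. The normalized radial eigenpolynomials $Q_j$ are Jacobi polynomials in $2z-1$, so their maxima on $0\le z\le1$ grow at most as a power of $j$ \cite{Szego}. Their eigenvalues satisfy $\lambda_{0j}\ge2\beta j$. Expanding $z^k$ in them,
\[
\zeta_k\equiv\max_{|y|\le r_0}|e^{\theta L}z^k|\le\|z^k\|\sum_je^{-2\beta j\theta}\max|Q_j|\longrightarrow0\qquad(k\to\infty).
\]
For fixed $k$, It\^o's formula and Eq.~(\ref{input}) show that the conditional mean of $z^k$ at time $\tau$, given $y(\tau-\theta)$, is $(e^{\theta L}z^k)(y(\tau-\theta))+O(\delta)$. The starting point lies within $O(\delta)$ of the ball, so this mean is at most $\zeta_k+O(\delta)$. On the set $S_k=\{z\ge1-1/(2k)\}$ we have $z^k\ge1/2$. Hence, for large $\tau$,
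\[
{\rm Prob}[\,y(\tau)\in S_k\,|\,y(\tau-\theta)\,]\le3\zeta_k .
\]
Let $f$ equal $g_\tau$ on $S_k$ and vanish elsewhere. The conditional Cauchy--Schwarz inequality gives
\[
\int f^2w=E[f(y(\tau))\,g_{\tau-\theta}(y(\tau-\theta))]\le N(\tau-\theta)\Big(3\zeta_k\int f^2w\Big)^{1/2},
\]
that is,
\begin{equation}
\int_{S_k}g_\tau^2\,w\le3\zeta_k\,N(\tau-\theta)^2 . \label{layer}
\end{equation}

Suppose now that Eq.~(\ref{compact}) fails along a sequence with $\tau\to\infty$ and $J\to\infty$, normalized by $N(\tau-\theta)=1$. On compact subsets of the open ball, $a$ is bounded above and below by positive constants. By interior parabolic regularity, all derivatives of $w$ are then uniformly bounded there. Equation~(\ref{linear}) is therefore locally uniformly parabolic with smooth coefficients, and $\int|p|\le1$ on $[\tau-\theta,\tau]$. Interior estimates give a subsequence along which $g_\tau$ converges locally uniformly to a function $h$. By Eq.~(\ref{layer}), $N(\tau)\to\|h\|$ and $\int p_\tau P_i\to\langle h,P_i\rangle$ for every $i$; in particular $\langle h,P_0\rangle=0$. In the limit we get $\|h\|^2\ge\sum_{i\ge1}\langle h,P_i\rangle^2+\eta^2$, which contradicts Parseval's identity. This proves Eq.~(\ref{compact}).

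To use it, set $U(\tau)=e^{\lambda u}N(\tau)/N(\sigma)$, and let $U^*$ be its supremum over an arbitrary finite interval starting at $\sigma$. Since $\lambda_{P_i}\ge\lambda$, Eq.~(\ref{duhamel}) gives, for $1\le i\le J$,
\[
e^{\lambda u}\Big|\int p_\tau P_i\Big|\le\Big|\int p_\sigma P_i\Big|+Ks^{-\epsilon}U^*N(\sigma).
\]
The Gram matrix of $P_1,\dots,P_J$ under $w(\sigma)$ tends to the identity, so $\sum_{i\le J}(\int p_\sigma P_i)^2\le[1+o(1)]N(\sigma)^2$. For $u\ge\theta$, Eq.~(\ref{compact}) now yields
\[
U(\tau)\le1+o(1)+[\eta e^{\lambda\theta}+o(1)]\,U^*,
\]
while $U\le e^{\lambda\theta}$ for $u\le\theta$. The $o(1)$ terms depend neither on $g$ nor on the interval. Letting $s\to\infty$ and then $\theta,\eta\to0$ gives $U^*\le1+o(1)$, which is the upper bound. If $\rho_0$ and $g$ are radial, then $p_\tau$ is radial and only the $Q_j$ contribute. The same bound then holds with $\lambda_{01}$ in place of $\lambda$.

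Inserting the upper bound into Eq.~(\ref{duhamel}), we find for all $m$, uniformly in $t\ge s$,
\begin{equation}
\Big|\int p_\tau f-\int p_\sigma\,e^{uL}f\Big|\le K\|(1-L)f\|\,s^{-\epsilon}e^{-\lambda_fu}N(\sigma)\qquad\text{if }\lambda_f<\lambda+\epsilon . \label{uniform}
\end{equation}
Here $K$ contains a factor $1/(\lambda+\epsilon-\lambda_f)$. For $m>1$ and radial $\rho_0$ and $g$, it suffices that $\lambda_f<\lambda_{01}+\epsilon$.

The lower bound follows at once. Choose $f\in{\cal D}$ with $\|f\|=1$, $\langle f,1\rangle=0$ and spectral support in $[\lambda,\lambda+\eta]$, where $\eta$ is small. For $m>1$ take $f\propto y_1$. Let $g=f-\int fw(\sigma)$. By Eq.~(\ref{input}), $N(\sigma)=1+O(s^{-\epsilon})$ and $\int p_\tau f\le[1+O(s^{-\epsilon})]N(\tau)$. By Eqs.~(\ref{input}) and (\ref{uniform}),
\[
\int p_\tau f\ge e^{-(\lambda+\eta)u}-Ks^{-\epsilon}e^{-\lambda u},
\]
with constants independent of $\eta$. Letting $\eta\to0$ at fixed $s$ and $t$ completes the proof of Eq.~(\ref{main}).

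Equation~(\ref{uniform}) also determines individual correlation functions. Let $A\in{\cal D}$ satisfy $\langle A,1\rangle=0$ and $\lambda_A<\lambda+\epsilon$. Let $B$ be a homogeneous polynomial of degree $n\ge1$ with $\|B\|<\infty$. Define the spectral measure $\pi$ by $\langle B,e^{uL}A\rangle=\int e^{-\omega u}d\pi(\omega)$. Taking $g=B-\int Bw(\sigma)$, we get
\begin{equation}
C(t,s)\equiv{\rm Cov}[A(x(t)/t^\beta),B(x(s))]=s^{n\beta}\left[\int(s/t)^\omega\,d\pi(\omega)+O\big(s^{-\epsilon}(s/t)^{\lambda_A}\big)\right]. \label{corr}
\end{equation}
For the point source $\delta=0$, and this formula is exact for every $A$.

The simplest example beyond the position is its square, which has finite variance for $m>(d+2)/(d+4)$. The centered function $|y|^2-\langle|y|^2,1\rangle$ is an eigenfunction, with eigenvalue
\[
\lambda_{01}=\beta(2+\gamma d)=1-\beta d(m-1)^2/m<1 .
\]
The condition on $\lambda_A$ therefore holds for every $\rho_0$ if $m<1$ or $d=1$. In the remaining case, $m>1$ and $d\ge2$, we take $\rho_0$ radial. Then, with $\Sigma$ the variance of $|y|^2$ under $F$,
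\begin{equation}
{\rm Cov}\big[|x(t)|^2,|x(s)|^2\big]=\Sigma\,s^{4\beta}\left(\frac st\right)^{\beta\gamma d}\,[1+O(s^{-\epsilon})] \label{square}
\end{equation}
uniformly in $t\ge s$.

We next examine the FDT. A field $h(t)$ conjugate to $B$ and acting on the tagged particle adds to Eq.~(\ref{sde}) the drift $h\rho^{m-1}\nabla B$. This is the Einstein relation, with the temperature set to one. Let $R(t,s)$ be the linear response of the mean of $A(x(t)/t^\beta)$ to $h(s)$. The fluctuation-dissipation ratio \cite{CK} is $X=R/\partial_sC$. Both $R$ and $\partial_sC$ are integrals of $A$ against solutions of $\partial_tp=\Delta(\rho^{m-1}p)$, whose data at time $s$ are respectively
\begin{equation}
p^R=-\nabla\cdot(\rho^m\nabla B),\qquad p^C=-\rho^m\Delta B-2\nabla\rho^m\cdot\nabla B-\rho\int\rho^m\Delta B . \label{sources}
\end{equation}
The first expression is first-order perturbation theory. The second follows by variation of constants, since $p^C=\partial_sq-\Delta(\rho^{m-1}q)$ for $q=(B-\int B\rho)\rho$. It gives the derivative for almost every $s$, and we use it to define $\partial_sC$ for all $s$.

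Variation of constants requires uniqueness for the linear equation when $\int p^2/\rho$ is bounded. For $m<1$ this follows from Eq.~(\ref{energy}). For $m>1$, $\rho$ is bounded and $p\in L^2(dx)$, so the argument of Brezis and Crandall \cite{BC} applies. The time derivative of $\int p\,(\eta-\Delta)^{-1}p$ is at most $2\int p\,\eta(\eta-\Delta)^{-1}(\rho^{m-1}p)$, whose time integral tends to zero as $\eta\to0$.

In scaling variables, the data (\ref{sources}) are $s^{n\beta-1}$ times the same expressions with $w$ in place of $\rho$. We must check that these have the form $gw$ with $N(\sigma)$ bounded. Put $v=a/\gamma$, so that $\nabla w^m=w\nabla v$. The Aronson--B\'enilan inequality \cite{AB} reads $\Delta v\ge-d\beta$. Multiplying it by $\chi^2w^m$, integrating by parts and using the Cauchy--Schwarz inequality gives
\[
\int\chi^2|\nabla v|^2w\le2d\beta\int\chi^2aw+4\int|\nabla\chi|^2a^2w
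\]
for any smooth compactly supported $\chi$. For $m>1$ this is justified by approximation with positive solutions. Take for $\chi$ truncations of $(1+|y|^2)^{(n-1)/2}$. The right side stays bounded because $\|B\|<\infty$. Hence $\nabla v\cdot\nabla B$ is bounded in $L^2(w)$, as is $a\Delta B$, and Eq.~(\ref{uniform}) applies.

It remains to integrate the data against $f=e^{uL}A$. After integrating by parts we may replace $w$ by $F$, with an error $O(s^{-\epsilon}e^{-\lambda_Au})$. Using $a_\infty\Delta B=(L+n\beta)B$, the two integrals become
\[
\int F^m\nabla B\cdot\nabla f=-\langle LB,f\rangle,\qquad \int F^m(f\Delta B+2\nabla B\cdot\nabla f)=\langle(n\beta-L)B,f\rangle .
\]
Consequently, uniformly in $t\ge s$,
\begin{align}
s^{1-n\beta}R(t,s)&=\int\omega\,(s/t)^\omega\,d\pi(\omega)+O\big(s^{-\epsilon}(s/t)^{\lambda_A}\big),\nonumber\\
s^{1-n\beta}\partial_sC(t,s)&=\int(\omega+n\beta)\,(s/t)^\omega\,d\pi(\omega)+O\big(s^{-\epsilon}(s/t)^{\lambda_A}\big).
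\end{align}
If $\pi$ has a non-zero atom at $\lambda_A$, dominated convergence shows that
\begin{equation}
X(t,s)\longrightarrow X_\infty=\frac{\lambda_A}{\lambda_A+n\beta} \label{fdr}
\end{equation}
whenever $s$ and $t/s$ both diverge, however fast $t$ grows.

For a component of the position, when its variance is finite, the martingale property gives directly $R=\int\rho^m$ and $\partial_sC=2\int\rho^m$. Thus $X=1/2$ for all $m$. The dependence on $s$ found for $\mu=1$ in Ref.~\cite{Stariolo} comes from using a constant mobility there. For the squared position, under the conditions of Eq.~(\ref{square}), $\pi$ is a single atom and
\begin{equation}
X(t,s)=\frac{2m+d(m-1)}{4m+d(m-1)}+O(s^{-\epsilon})
\end{equation}
for all $t\ge s$. In $d=1$ this is $(3m-1)/(5m-1)$, for every $m>3/5$ and every $\rho_0$. The two ratios agree only at $m=1$, so no single effective temperature describes a non-linear diffusion. A similar dependence on the observable appears in critical dynamics beyond the Gaussian approximation \cite{CG}.

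We can now settle the conjecture on mass conservation. Take $\mu=1$ and $\nu\ne1$, so that $\int\phi$ is conserved. By Eq.~(\ref{square}), the correlation of the squared position depends on both times at all scales, which is the criterion for aging used in Ref.~\cite{Stariolo}. By Eq.~(\ref{main}), the normalized correlations never become invariant under time translations. Conservation of mass therefore does not prevent aging. In fact $\mu$ enters Eq.~(\ref{sde}) only through $\nu/\mu$. Changing $\mu$ at fixed ratio destroys the conservation of $\int\phi$ without changing any correlation. The factor $(t-s)^{\frac{\mu-1}{\mu+\nu}}$ of Ref.~\cite{Stariolo} is just the mass of the second, unnormalized point-source solution, since $\int\phi\propto t^{d\beta(1-1/\mu)}$.

Conversely, aging can be absent when particles really are created or removed. Consider
\[
\partial_t\rho=\Delta\rho^m+\kappa\rho,\qquad \Gamma\equiv\kappa(m-1)>0,
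\]
whose mass is $e^{\kappa t}$. Its solution is $\rho=e^{\kappa t}\tilde\rho(x,T(t))$, where $T(t)=(e^{\Gamma t}-1)/\Gamma$ and $\tilde\rho$ solves the conservative equation. A particle with diffusivity $\rho^{m-1}$ has density $e^{-\kappa t}\rho$, and it is the process studied above run with the clock $T(t)$. Equation~(\ref{main}) becomes
\begin{equation}
C_{\max}(t,s)=[1+o(1)]\,e^{-\lambda\Gamma(t-s)} .
\end{equation}
The normalized form of Eq.~(\ref{corr}) likewise becomes a function of $t-s$. Here the mass is not conserved and the normalized correlations do not age.

In conclusion, a particle in a non-linearly spreading cloud forgets its past according to the law (\ref{main}), with the explicit exponent (\ref{gap}), whatever the localized initial condition. The same estimates give the correlation and response functions and the ratio (\ref{fdr}). Aging arises because the scaled motion becomes stationary in $\ln t$, and mass conservation does not decide whether it occurs. We have not determined $X_\infty$ when $\pi$ has no atom at $\lambda_A$, nor for the squared position when $m>1$, $d\ge2$ and $\rho_0$ is not radial. It would also be interesting to treat a non-uniform field that acts on the whole cloud, which brings in the relaxation spectrum of the density as well.

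\begin{thebibliography}{99}
\bibitem{BG} J.-P. Bouchaud and A. Georges, Phys. Rep. {\bf 195}, 127 (1990).
\bibitem{CKP} L. F. Cugliandolo, J. Kurchan and G. Parisi, J. Phys. I France {\bf 4}, 1641 (1994).
\bibitem{DKS} A. Dembo, A. Kagan and L. A. Shepp, Bernoulli {\bf 7}, 343 (2001).
\bibitem{Stariolo} D. A. Stariolo, Phys. Rev. E {\bf 55}, 4806 (1997); arXiv:cond-mat/9612082.
\bibitem{TB} C. Tsallis and D. J. Bukman, Phys. Rev. E {\bf 54}, R2197 (1996).
\bibitem{McKean} H. P. McKean, Proc. Natl. Acad. Sci. USA {\bf 56}, 1907 (1966).
\bibitem{BCRV} S. Benachour, P. Chassaing, B. Roynette and P. Vallois, Ann. Scuola Norm. Sup. Pisa {\bf 23}, 793 (1996).
\bibitem{Borland} L. Borland, Phys. Rev. E {\bf 57}, 6634 (1998).
\bibitem{BR} V. Barbu and M. R\"ockner, Ann. Probab. {\bf 48}, 1902 (2020).
\bibitem{RR} M. Rehmeier and M. R\"ockner, J. Theor. Probab. {\bf 38}, 60 (2025).
\bibitem{Frank} T. D. Frank, Eur. Phys. J. B {\bf 37}, 139 (2004).
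\bibitem{BGM} K. E. Bassler, G. H. Gunaratne and J. L. McCauley, Physica A {\bf 369}, 343 (2006).
\bibitem{CT} J. A. Carrillo and G. Toscani, Indiana Univ. Math. J. {\bf 49}, 113 (2000).
\bibitem{Otto} F. Otto, Commun. Partial Differ. Equations {\bf 26}, 101 (2001).
\bibitem{DKM} J. Denzler, H. Koch and R. J. McCann, Mem. Amer. Math. Soc. {\bf 234}, no.~1101 (2015); arXiv:1204.6434.
\bibitem{DM} J. Denzler and R. J. McCann, Arch. Ration. Mech. Anal. {\bf 175}, 301 (2005).
\bibitem{BDGV} M. Bonforte, J. Dolbeault, G. Grillo and J. L. V\'azquez, Proc. Natl. Acad. Sci. USA {\bf 107}, 16459 (2010); arXiv:0907.2986.
\bibitem{Seis} C. Seis, J. Differ. Equations {\bf 256}, 1191 (2014).
\bibitem{KL} S. Kim and K.-A. Lee, arXiv:1803.06465.
\bibitem{ABR} E. Abedi, F. Bechtold and M. Rehmeier, arXiv:2604.25851.
\bibitem{AV} D. G. Aronson and J. L. V\'azquez, Arch. Ration. Mech. Anal. {\bf 99}, 329 (1987).
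\bibitem{BV} Ph. B\'enilan and J. L. V\'azquez, Trans. Amer. Math. Soc. {\bf 299}, 81 (1987).
\bibitem{AB} D. G. Aronson and Ph. B\'enilan, C. R. Acad. Sci. Paris S\'er. A-B {\bf 288}, A103 (1979).
\bibitem{Vazquez} J. L. V\'azquez, {\it The Porous Medium Equation} (Oxford University Press, Oxford, 2007).
\bibitem{HS} R. Holley and D. Stroock, J. Stat. Phys. {\bf 46}, 1159 (1987).
\bibitem{ITM} C. T. Ionescu Tulcea and G. Marinescu, Ann. Math. {\bf 52}, 140 (1950).
\bibitem{Szego} G. Szeg\H{o}, {\it Orthogonal Polynomials}, 4th ed. (American Mathematical Society, Providence, 1975), Theorem 7.32.1.
\bibitem{CK} L. F. Cugliandolo and J. Kurchan, Phys. Rev. Lett. {\bf 71}, 173 (1993).
\bibitem{BC} H. Brezis and M. G. Crandall, J. Math. Pures Appl. {\bf 58}, 153 (1979).
\bibitem{CG} P. Calabrese and A. Gambassi, J. Stat. Mech. P07013 (2004); arXiv:cond-mat/0406289.
\end{thebibliography}

\end{document}
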